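# Low SNR Capacity of Noncoherent Fading Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—A peak-limited transmitter with unlimited bandwidth sends independent messages to $K$ receivers over continuous-time Rayleigh flat fading channels. No terminal has channel state information. The receivers may differ in both strength and Doppler spread, so the channel need not be degraded. For receivers ordered by Doppler spread, the low signal-to-noise ratio (SNR) capacity region is shown to lie in an explicit polytope determined by the single-user capacities. This polytope is the capacity region in the limit of widely separated Doppler spreads. It is also the capacity region for nested block fading when the faster receivers have the larger gains. Time division can lose a factor approaching $K$, and a necessary and sufficient condition for its optimality is given. For two receivers the region is identified without any separation, and in closed form when one receiver is static. For a class of flat Doppler spectra the capacity region is found at every SNR.

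## I. Introduction

This paper determines capacity regions of noncoherent Rayleigh fading broadcast channels. The input obeys a hard peak-power constraint and has unlimited bandwidth. Each receiver has its own fading law, which is known to all terminals, while the fading realizations are known to none. Most results concern low SNR, and the last one holds at every SNR.

The single-user problem is well understood. Viterbi [2] found the rate of frequency shift keying over a stationary Gaussian fading channel, and Sethuraman and Hajek [3] gave the matching capacity per unit energy under a peak constraint. Médard and Gallager [4] showed that limited burstiness makes capacity at most quadratic in the SNR. Sethuraman, Wang, Hajek and Lapidoth [1] identified the quadratic coefficient in discrete time. It depends on the fading only through the energy of the autocorrelation function, so strong, rapidly varying fading can have the same coefficient as weak, slowly varying fading. We ask how receivers of these two kinds should share one transmitter.

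For the wideband Gaussian broadcast channel, time division is optimal to first order [5], [6]. Lapidoth, Telatar and Urbanke [7] examined time division for several other wideband models, all of them degraded. In the present model, neither of two receivers need be less noisy than the other. General theory offers little in that situation. The two-receiver more capable channel is solved [8], but superposition coding can be suboptimal for three such receivers [9]. Marton's inner bound can be suboptimal even for two receivers [10].

The closest work is that of Li and Nosratinia [11], [12] and of Fadel and Nosratinia [13]. They introduced *product superposition*, in which the signals for receivers with different coherence times are multiplied. They obtained degrees-of-freedom regions at high SNR, and [12] also analyzes achievable rates at low SNR. Our codes are of this product type. We know of no earlier low SNR capacity region for receivers with different Doppler spreads.

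The main new step is the converse for $K$ receivers. It follows the divergence of the output from pure noise, as a convex function of receiver strength, while the messages are withheld one at a time. The decomposition of mutual information into such divergences is familiar from [14]. We also use the summation identity of Csiszár and Körner [15] and a uniform version of an expansion of Prelov and Verdú [16]. The result at arbitrary SNR rests on an inequality for Gaussian mixtures, proved by estimation-theoretic methods in the spirit of [17], [18].

Section II contains the models and results. Section III collects the lemmas common to the proofs, which occupy Sections IV to VI.

## II. Channel Models and Main Results

### A. Channels with $K$ receivers

*1) The Model:* Receiver $k\in\{1,\dots,K\}$ observes
$$Y_k(t)=\sqrt\rho\,H_k(t)x(t)+W_k(t),\qquad 0\le t\le T. \tag{1}$$
Here $W_k$ is proper complex white Gaussian noise of unit spectral density, independent of the fading $H_k$. Codewords are measurable functions with $|x(t)|\le1$. The messages $M_1,\dots,M_K$ are independent and uniform. The capacity region $\mathcal C(\rho)$, in nats per second, is defined by vanishing average error probability.

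We consider two kinds of zero-mean proper complex Gaussian fading.

In *stationary fading*, $H_k$ has autocorrelation function $R_k$ and spectral density $S_k$. We put
$$c_k=\frac12\int|R_k(\tau)|^2d\tau,\qquad \varphi_k(f)=\frac1{2c_k}\int S_k(u)S_k(u+f)\,du,$$
and assume $0<c_k<\infty$. Thus $2c_k\varphi_k$ is the Fourier transform of $|R_k|^2$. The function $\varphi_k$ is continuous, takes values in $[0,1]$, equals $1$ at the origin, and vanishes at infinity. The single-user capacity is [2], [3]
$$\int\big\{\rho S_k(f)-\log(1+\rho S_k(f))\big\}df=c_k\rho^2+o(\rho^2). \tag{2}$$

In *nested block fading*, $H_k$ has variance $g_k>0$. It is constant on each interval $[nT_k,(n+1)T_k)$ and independent across these intervals, and $T_k$ divides $T_{k+1}$. Here $c_k=g_k^2T_k/2$.

For weights $\mu\in[0,\infty)^K$, let
$$h_\rho(\mu)=\max\{\mu\cdot r:\ \rho^2r\in\mathcal C(\rho)\}.$$
A compact convex set $\mathcal D\subset[0,\infty)^K$, closed under decreasing coordinates, is the *low SNR capacity region* if $h_\rho(\mu)\to\max_{r\in\mathcal D}\mu\cdot r$ as $\rho\downarrow0$, for every $\mu$.

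**Definition 2.1:** Receivers with stationary fading are *Doppler ordered* if $\varphi_1\ge\varphi_2\ge\dots\ge\varphi_K$ pointwise. Receivers with the same $\varphi$ are numbered so that $c_k$ is nonincreasing.

Receiver 1 is thus the fastest. Receivers whose spectra have a common even unimodal shape are Doppler ordered, whatever their gains and speeds, because the convolution of even unimodal functions is unimodal. Examples are the Gauss–Markov, Gaussian and flat spectra.

**Definition 2.2:** A *chain* is a sequence $k_1<\dots<k_m$ with $c_{k_1}<\dots<c_{k_m}$. Its rate vector has $r_{k_i}=c_{k_i}-c_{k_{i-1}}$, where $c_{k_0}=0$, and is zero elsewhere. The polytope $\mathcal Q$ consists of the nonnegative vectors dominated by a convex combination of these rate vectors. Its support function is
$$h(\mu)=\max_{\text{chains}}\ \sum_{i=1}^m\mu_{k_i}(c_{k_i}-c_{k_{i-1}}). \tag{3}$$

*2) Results on $K$ Receivers:* Let $\epsilon_k=\sup_f\{\varphi_{k+1}(f)-\varphi_k(f)\}$ for stationary fading, and $\epsilon_k=0$ for nested block fading.

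**Proposition 2.1 (Outer Bound):** For every $\mu$,
$$\limsup_{\rho\downarrow0}h_\rho(\mu)\le\Big(1+\sum_{k=1}^{K-1}\epsilon_k\Big)h(\mu).$$
In particular, $\mathcal Q$ is an outer bound for Doppler ordered receivers and for nested block fading.

The next two propositions give cases in which this bound is attained.

**Proposition 2.2 (Capacity Region—Separated Doppler Spreads):** Fix autocorrelation functions $R^{(1)},\dots,R^{(J)}$ satisfying the assumptions above, and fix $\epsilon>0$. There is a number $\gamma$ with the following property. Suppose that each receiver belongs to one of $J$ classes, that $R_k(\tau)=g_kR^{(j)}(B_j\tau)$ for receiver $k$ in class $j$, and that $B_j\ge\gamma B_{j+1}$. Number the receivers by class, and within each class by nonincreasing $c_k$. Then, for all $K$, all gains $g_k>0$ and all $\mu$,
$$(1-\epsilon)h(\mu)\le\liminf_{\rho\downarrow0}h_\rho(\mu)\le\limsup_{\rho\downarrow0}h_\rho(\mu)\le(1+\epsilon)h(\mu).$$

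**Proposition 2.3 (Capacity Region—Nested Block Fading):** If $g_1\ge\dots\ge g_K$, the low SNR capacity region for nested block fading is $\mathcal Q$.

**Corollary 2.1 (Sum Capacity and Time Division):** For Doppler ordered receivers the sum capacity is $\rho^2\max_kc_k+o(\rho^2)$. The low SNR capacity region is the time-division simplex $\{r\ge0:\sum_k r_k/c_k\le1\}$ if and only if $c_1\ge\dots\ge c_K$.

*3) Discussion:*

- *Gain over Time Division:* If $c_1<\dots<c_K$, then $\mathcal Q$ contains $(c_1,c_2-c_1,\dots,c_K-c_{K-1})$. When the $c_k$ grow quickly, every receiver gets nearly its single-user capacity at once. Time division can give them a common fraction of only $1/K$.
- *An Example:* For $(c_1,c_2,c_3)=(1,3,2)$, the polytope is
$$r_1\le1,\qquad \tfrac13(r_1+r_2)+\tfrac12r_3\le1,\qquad r_1+\tfrac12r_2+r_3\le2 .$$
- *Input Distributions:* A chain is served by a product of binary codewords with increasing symbol durations. Each receiver decodes its own factor and all faster ones. The slower factors merely change the sign of its unknown fading.

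### B. Channels with two receivers

*1) The Model:* Let $P$ be a finitely supported law of peak-limited inputs on an interval $[0,L]$, and let $G(t,s)=\mathsf E[x(t)x^*(s)]$. Define
$$q_k(P)=\frac1{2c_kL}\int_0^L\!\!\int_0^L\big|\mathsf E[H_k(t)H_k^*(s)]\big|^2\,|G(t,s)|^2\,dt\,ds\ \in[0,1]. \tag{4}$$
We also consider a *static* receiver, which has no fading and observes
$$Y_2(t)=\rho\sqrt{c_2}\,x(t)+W_2(t).$$
Its capacity is $c_2\rho^2$, comparable to (2). For this receiver we set $q_2(P)=L^{-1}\int_0^L|\mathsf E\,x(t)|^2dt$.

*2) Results on Two Receivers:* Corollary 2.1 settles the case $c_1\ge c_2$. The remaining case is as follows.

**Proposition 2.4 (Capacity Region—Two Fading Receivers):** Let two receivers be Doppler ordered with $c_1\le c_2$. Let $\mathcal G$ be the closure of the set of pairs $(q_1(P),q_2(P))$, over all $L$ and $P$. The low SNR capacity region consists of the $r\ge0$ such that, for some $(q_1,q_2)\in\mathcal G$,
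$$r_1\le c_1q_1,\qquad r_2\le c_2(1-q_2),\qquad r_1+r_2\le c_2. \tag{5}$$

**Proposition 2.5 (Capacity Region—One Fading and One Static Receiver):** Let receiver 1 have stationary fading and let receiver 2 be static. The low SNR capacity region consists of the $r\ge0$ such that, for some $p\in[0,1]$,
$$r_1\le c_1,\qquad r_2\le c_2p,\qquad r_1+r_2\le c_2p+c_1(1-p^2). \tag{6}$$

*3) Discussion:*

- *Sum Capacity:* In (6) the sum capacity can exceed both single-user capacities. For $c_1=c_2$ it is $5/4$ times either one. The reason is that a known signal component of power $p$ is worth $p$ to the static receiver but only $p^2$ to the fading receiver.
- *Coding:* The code for (6) has one factor that both receivers decode and two independent private factors, as in Cover's scheme [21].

### C. Flat Doppler spectra at any SNR

*1) The Model:* Set $\rho=1$. Let $S_k(f)=s_k$ for $|f|\le B_k/2$ and $S_k(f)=0$ otherwise. Write $\psi(s)=s-\log(1+s)$. By (2), the single-user capacities are $C_k=B_k\psi(s_k)$.

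*2) Result:*

**Proposition 2.6 (Capacity Region—Any SNR):** Suppose that $s_1\ge\dots\ge s_K>0$ and that each $B_k/B_{k+1}$ is a positive integer. Then the capacity region is $\{r\ge0:\sum_kr_k/C_k\le1\}$.

*3) Discussion:*

- *Equal Doppler Spreads:* The proposition covers receivers with a common flat Doppler band and arbitrary gains.
- *Cases Not Settled:* For three or more receivers with comparable Doppler spreads, we do not determine the whole region unless time division is optimal. Finite SNR beyond Proposition 2.6 also remains open.

## III. Divergence from Noise

An output on a bounded interval is identified with its coefficients in an orthonormal basis. A divergence between output laws is then the increasing limit of the divergences of finite-dimensional projections. All random inputs below take finitely many values.

Let $N$ be the law of pure noise. For a finite-valued variable $V$ such that $V\to x\to Y$ is a Markov chain, define
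$$F(V)=\mathsf E\,D(P_{Y|V}\|N).$$
Then
$$I(V';Y\mid V)=F(V,V')-F(V). \tag{7}$$
We write $F_k$ for receiver $k$.

A *sign process with cell length* $\ell$ is constant on each interval $[n\ell,(n+1)\ell)$, with IID uniform values in $\{\pm1\}$. Let $a_k(\ell)$ be the value of (4) for a sign process, where $\ell$ divides $L$. For stationary fading,
$$a_k(\ell)=\frac1{2c_k}\int|R_k(\tau)|^2\big(1-|\tau|/\ell\big)^+d\tau,$$
which increases from $0$ to $1$ with $\ell$. For block fading we always take $L$ to be a multiple of $T_K$. Then $a_k(\ell)=\min\{\ell/T_k,1\}$ whenever one of $\ell,T_k$ divides the other.

**Lemma 3.1 (One Block):** Let $d_k(P)$ be the divergence from noise of the output on $[0,L]$ when the input has law $P$. For fixed $L$, and for fading or static receivers,
$$d_k(P)=L\rho^2c_kq_k(P)+O(\rho^3)$$
uniformly in $P$.

*Proof:* See Appendix B. ∎

**Lemma 3.2 (Ordering):** For fading receivers, $q_{k+1}(P)\le q_k(P)+\epsilon_k$.

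*Proof:* Let $x,x'$ be independent with law $P$, and put $u=x\,x'^*$. Then $|G(t,s)|^2=\mathsf E[u(t)u^*(s)]$. For stationary fading this gives
$$q_k(P)=\int\varphi_k(f)\,\nu(f)\,df,\qquad \nu(f)=\frac1L\,\mathsf E\Big|\int_0^Lu(t)e^{2\pi ift}dt\Big|^2 .$$
The claim follows because $\nu\ge0$ and, by Parseval's identity, $\int\nu\le1$.

For block fading, $q_k(P)=(LT_k)^{-1}\sum_I\mathsf E|\int_Iu|^2$, where $I$ ranges over the fading intervals of receiver $k$. The Cauchy–Schwarz inequality gives $q_{k+1}\le q_k$. ∎

Let $T=nL$. The *cut* version of a receiver has independent fading on the $n$ blocks of length $L$, with the original law on each block. It is a memoryless channel on blocks. Block fading receivers and static receivers are unchanged by cutting.

**Lemma 3.3 (Cutting):** For stationary fading, any input law and any $V$, cutting changes $F_k(V)$ by at most $2c_kT\rho^2\sqrt{1-a_k(L)}$.

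*Proof:* See Appendix C. ∎

**Lemma 3.4 (Memoryless Channels):** Consider $n$ uses of memoryless channels with one-block divergences $d,d'$ and $n$-block divergences $F,F'$.

(a) For $\alpha\ge1$,
$$\alpha F(V)-F'(V)\le n\sup_P\{\alpha d(P)-d'(P)\}.$$

(b) Keep each output block independently with probability $z$, and reveal which blocks are kept. The resulting channel has one-block divergence $zd$. Its divergence $F^z(V)$ is a polynomial in $z$ that vanishes at $0$ and is convex and nondecreasing on $[0,1]$. Moreover, $F^z(V,V')-F^z(V)$ is nonnegative and nondecreasing in $z$.

*Proof:* (a) Replace the outputs $Y'_j$ by $Y_j$ one block at a time. Let $P_j$ be the conditional law of input block $j$ given $V$, the $Y_i$ with $i<j$, and the $Y'_i$ with $i>j$. By the chain rule for divergence,
$$F(V)-F'(V)=\sum_j\mathsf E[d(P_j)-d'(P_j)].$$
The chain rule and the convexity of $d$ also give $F(V)\le\sum_j\mathsf E\,d(P_j)$. Add $\alpha-1$ times this inequality to the identity.

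(b) Let $F_S$ be the divergence when the set $S$ of blocks is kept. For $j\notin S$, the increment $F_{S\cup\{j\}}-F_S$ is the mean of $d$ at the conditional law of block $j$ given $(V,Y_S)$. It is nonnegative, and by the convexity of $d$ it increases with $S$. The derivative of $F^z$ is the sum over $j$ of the expected increments, so it is nonnegative and nondecreasing. The last assertion follows from (7) and data processing. ∎

For achievability, let $x=x_1\cdots x_m$ be a product of independent peak-limited factors on $[0,L]$. For $D\subset\{1,\dots,m\}$, let $q_k[D]$ be the mean of $q_k$ at the conditional law of $x$ given $(x_i)_{i\in D}$.

**Lemma 3.5 (Product Codes):** Suppose that numbers $r_i\ge0$ and sets $D_k$ satisfy
$$\sum_{i\in S}r_i\le c_k\big(q_k[D_k]-q_k[D_k\setminus S]\big)\qquad\text{for all }k\text{ and all }S\subset D_k .$$
Fix $0<\delta<1$. For all sufficiently small $\rho$, the factors can carry independent messages of rates $(1-\delta)\rho^2r_i$, with receiver $k$ reliably decoding those in $D_k$.

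*Proof:* See Appendix A. ∎

In the converses, $\eta$ denotes nonnegative error terms that do not depend on $T$, the code or $V$, and that satisfy
$$\lim_{L\to\infty}\limsup_{\rho\downarrow0}\eta=0 .$$
Codes are padded with zeros so that $L$ divides $T$.

## IV. Channels with $K$ Receivers

The polytope arises from the following fact about convex functions. Let $\theta^*=\max_kc_k$ and $\epsilon_0=0$.

**Lemma 4.1:** Let $A_0(\theta)=\theta$. Let $A_1,\dots,A_K$ be polynomials that vanish at $0$ and are convex and nondecreasing on $[0,\theta^*]$. Suppose that $r\ge0$, $e\ge0$, and
$$A_k(\theta)+r_k\mathbf 1\{\theta\ge c_k\}\le A_{k-1}(\theta)+\epsilon_{k-1}\theta+e \tag{8}$$
for all $k$ and all $\theta\in[0,\theta^*]$. Then
$$\mu\cdot r\le\Big(1+\sum_{k=1}^{K-1}\epsilon_k\Big)h(\mu)+Ke\max_k\mu_k .$$

*Proof:* Define functions on $[0,\theta^*]$ by $v_K=0$ and
$$v_{k-1}(y)=\begin{cases}\max\{v_k(y),\ v_k(c_k)+\mu_k(c_k-y)\},&y\le c_k,\\ v_k(y),&y>c_k.\end{cases}$$
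This is the dynamic program for (3). Indeed, $v_k(y)$ is the best value of a chain among receivers $k+1,\dots,K$ that starts from height $y$. Hence $v_0(0)=h(\mu)$ and $v_{k-1}\ge v_k$.

By backward induction, each $v_k$ is convex and piecewise linear, vanishes at $\theta^*$, and has slopes in $[-\max_j\mu_j,0]$. Convexity at $c_k$ is preserved because the left slope of $v_{k-1}$ there is the smaller of $-\mu_k$ and the left slope of $v_k$.

There are therefore nonnegative measures $m_k$ on $(0,\theta^*]$, of mass at most $\max_j\mu_j$, such that
$$v_k(y)=\int(\theta-y)^+m_k(d\theta),\qquad m_{k-1}([c_k,\theta^*])\ge\mu_k .$$
Likewise $A_k(\theta)=\int(\theta-y)^+\pi_k(dy)$ for a nonnegative measure $\pi_k$. Fubini's theorem gives
$$\int A_k\,dm_k=\int v_k\,d\pi_k\le\int v_{k-1}\,d\pi_k=\int A_k\,dm_{k-1}.$$
Now integrate (8) against $m_{k-1}$. Since $\int\theta\,dm_{k-1}=v_{k-1}(0)\le h(\mu)$, we obtain
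$$\int A_k\,dm_k+\mu_kr_k\le\int A_{k-1}\,dm_{k-1}+\epsilon_{k-1}h(\mu)+e\max_j\mu_j .$$
Sum over $k$, using $m_K=0$ and $\int A_0\,dm_0=h(\mu)$. ∎

*Proof of Proposition 2.1:* For each $k$ and each $\theta\in[0,\theta^*]$, form an auxiliary receiver in three steps:

1. Multiply the fading covariance of receiver $k$ by $\sqrt{\theta^*/c_k}$.
2. Cut it into blocks of length $L$.
3. Keep each output block with probability $\theta/\theta^*$.

Write its divergence as $T\rho^2E_k(\theta;V)$. By Lemma 3.1, its one-block divergence is $L\rho^2\theta\,q_k(P)+O(\rho^3)$.

Lemma 3.4(a) with $\alpha=1$, together with Lemmas 3.2 and 3.3, gives
$$\big|F_k(V)/(T\rho^2)-E_k(c_k;V)\big|\le\eta, \tag{9}$$
$$E_{k+1}(\theta;V)\le E_k(\theta;V)+\epsilon_k\theta+\eta,\qquad E_1(\theta;V)\le\theta+\eta, \tag{10}$$
uniformly in $\theta$. For the last inequality we compare with a channel that has no output.

Let $\rho^2r$ be achievable. Put $V_k=(M_k,\dots,M_K)$, with $V_{K+1}$ constant. By Fano's inequality and (7),
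$$T\rho^2r_k\le I(M_k;Y_k\mid V_{k+1})+o(T)=F_k(V_k)-F_k(V_{k+1})+o(T).$$
By (9) and the last assertion of Lemma 3.4(b), it follows that for every $\theta$,
$$r_k\mathbf 1\{\theta\ge c_k\}\le E_k(\theta;V_k)-E_k(\theta;V_{k+1})+2\eta+o(1).$$

Set $A_k(\theta)=E_k(\theta;V_{k+1})$. By Lemma 3.4(b), these functions have the properties required in Lemma 4.1. By (10), they satisfy (8) with $e=3\eta+o(1)$. Apply that lemma and let $T\to\infty$, then $\rho\downarrow0$, and finally $L\to\infty$. ∎

We turn to achievability. Given a chain $k_1<\dots<k_m$, choose lengths $\ell_1,\dots,\ell_{m+1}=L$, each dividing the next. Let $x_i$ be a sign process with cell length $\ell_i$, carrying the message of receiver $k_i$. Put $D_{k_i}=\{1,\dots,i\}$.

Conditional on some of the factors, $|G(t,s)|$ equals $1$ if $t$ and $s$ share a cell of the fastest unknown factor, and equals $0$ otherwise. If all factors are known, it equals $1$ throughout. The conditions of Lemma 3.5 therefore reduce to
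$$\sum_{l=j}^ir_{k_l}\le c_{k_i}\big(a_{k_i}(\ell_{i+1})-a_{k_i}(\ell_j)\big),\qquad1\le j\le i\le m. \tag{11}$$

*Proof of Proposition 2.2:* Within a class, $\epsilon_k=0$. At the boundary between classes $j$ and $j+1$, split the frequencies at $|f|=\sqrt{B_jB_{j+1}}$. As $\gamma\to\infty$, the function $\varphi$ of class $j$ tends uniformly to $1$ below this frequency. That of class $j+1$ tends uniformly to $0$ above it. Hence $\sum_k\epsilon_k\le\epsilon$ for large $\gamma$, and Proposition 2.1 gives the upper bound.

For the lower bound, let $\lambda_{j+1}$ be the power of two in $(\sqrt\gamma/(2B_j),\sqrt\gamma/B_j]$, for $1\le j\le J$. Let $\lambda_1$ be a sufficiently small power of two. Then
$$B_j\lambda_j\le1/\sqrt\gamma,\qquad B_j\lambda_{j+1}\ge\sqrt\gamma/2 .$$
For $k$ in class $j$, the value $a_k(\ell)$ depends only on $R^{(j)}$ and $B_j\ell$. So, for large $\gamma$,
$$a_k(\lambda_{j+1})-a_k(\lambda_j)\ge1-\epsilon .$$

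A chain contains at most one receiver from each class. Take $\ell_i=\lambda_j$ when $k_i$ is in class $j$, and take $L=\lambda_{J+1}$. The right side of (11) is then at least $(1-\epsilon)c_{k_i}$. Thus $1-\epsilon$ times the rate vector of the chain satisfies (11). ∎

*Proof of Proposition 2.3:* The converse is Proposition 2.1. For achievability, take $\ell_{i+1}=T_{k_i}$ for $1\le i<m$, and $L=T_K$. For $j\ge2$ the right side of (11) is
$$c_{k_i}-\tfrac12g_{k_i}^2T_{k_{j-1}}\ \ge\ c_{k_i}-c_{k_{j-1}},$$
and the last quantity is the left side of (11) for the rate vector of the chain. For $j=1$ the right side tends to $c_{k_i}$ as $\ell_1\to0$. ∎

*Proof of Corollary 2.1:* A chain of length one is asymptotically achievable, by (11) with $\ell_1\to0$ and $L\to\infty$. Since $h(1,\dots,1)=\max_kc_k$, the sum capacity follows. If $c_k$ is nonincreasing, every chain has length one and $\mathcal Q$ is the simplex.

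Otherwise there are two adjacent receivers, which we call 1 and 2, with $c_1<c_2$ and $\varphi_1\ne\varphi_2$. For the constant input $x=1$, the function $\nu$ in Lemma 3.2 is positive almost everywhere, so $q_1>q_2$. By Proposition 2.4, proved in the next section, the pair
$$r_1=c_1q_1,\qquad r_2=\min\{c_2(1-q_2),\,c_2-r_1\}$$
is asymptotically achievable. It satisfies $r_1/c_1+r_2/c_2>1$. ∎

## V. Channels with Two Receivers

Both converses start from one inequality. Let $\{j,k\}=\{1,2\}$ and $\alpha\ge1$, and let $\rho^2r$ be achievable. By Fano's inequality and (7),
$$T\rho^2(\alpha r_j+r_k)\le\alpha F_j(M_j)-F_k(M_j)+F_k(M_1,M_2)+o(T).$$
Lemmas 3.1, 3.3 and 3.4(a) then give
$$\alpha r_j+r_k\le c_k+\sup_P\{\alpha c_jq_j(P)-c_kq_k(P)\}+\alpha\eta, \tag{12}$$
where $P$ ranges over laws on $[0,L]$.

*Proof of Proposition 2.4:* Concatenate independent inputs, multiplying each by an independent uniform sign. The resulting $G$ is block diagonal, so $(q_1,q_2)$ is the length-weighted average of the values for the pieces. Hence $\mathcal G$ is convex, and each of its points can be approximated with arbitrarily large $L$.

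For the converse, let $r$ be a limit, as $\rho\downarrow0$, of points in $\rho^{-2}\mathcal C(\rho)$. Proposition 2.1 gives $r_1+r_2\le c_2$. Let $\mathcal S$ be the compact convex set defined by the first two inequalities of (5), with $(q_1,q_2)$ ranging over $\mathcal G$.

If $\mu_1\ge\mu_2$, then (12) with $j=1$ gives $\mu\cdot r\le\max_{r'\in\mathcal S}\mu\cdot r'$. The case $\mu_2=0$ follows by continuity. If $\mu_1<\mu_2$, the same bound holds because $\mu\cdot r\le\mu_2c_2$ and $(0,c_2)\in\mathcal S$. Therefore $r\in\mathcal S$.

For achievability, let $x$ have law $P$, and let $\xi,\xi'$ be independent sign processes with cell length $\ell$. Put
$$x_0(t)=\exp\big\{i\arg x(t)+i\xi'(t)\arccos|x(t)|\big\},$$
with $\arg0=0$. This input has modulus one, and its correlation agrees with $G(t,s)$ when $t$ and $s$ lie in different cells. Its value of $q_k$ thus differs from $q_k(P)$ by at most $a_k(\ell)$.

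Transmit $\xi x_0$, with $\xi$ carrying $M_1$ and $x_0$ carrying $M_2$. Receiver 1 decodes $\xi$, and receiver 2 decodes both factors. We have
$$q_k[\{\xi,x_0\}]=a_k(L),\qquad q_k[\{x_0\}]=q_k[\emptyset]=a_k(\ell),\qquad \big|q_k[\{\xi\}]-q_k(P)\big|\le a_k(\ell).$$
As $\ell\to0$ and $L\to\infty$, the conditions of Lemma 3.5 become (5). ∎

*Proof of Proposition 2.5:* We first show that
$$q_1(P)\ge q_2(P)^2-2\big(1-a_1(L)\big). \tag{13}$$
On functions on $[0,L]$, define the positive semidefinite form
$$\langle b,b'\rangle=\frac1{2c_1L}\iint|R_1(t-s)|^2\,b(t)\,b'^*(s)\,dt\,ds .$$
Let $u$ be as in Lemma 3.2, and let $b=\mathsf E\,u=|\mathsf E\,x|^2$, which takes values in $[0,1]$. Since $\langle1,1\rangle=a_1(L)\le1$, the Jensen and Cauchy–Schwarz inequalities give
$$q_1(P)=\mathsf E\langle u,u\rangle\ge\langle b,b\rangle\ge\langle b,1\rangle^2 .$$
Extending the $s$ integral in $\langle b,1\rangle$ to the whole line gives $q_2(P)$. The part added lies between $0$ and $1-a_1(L)$. This proves (13).

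By (12) with $j=2$, every limit point $r$ satisfies
$$r_1+\alpha r_2\le c_1+\max_{0\le p\le1}\{\alpha c_2p-c_1p^2\},\qquad\alpha\ge1. \tag{14}$$
At the maximizing $p$, the point $(c_1(1-p^2),c_2p)$ of (6) attains this bound. This settles all weights with $\mu_2\ge\mu_1$. For $\mu_1>\mu_2$, combine $r_1\le c_1$ with (14) at $\alpha=1$. The point $(c_1,c_2p-c_1p^2)$ of (6) attains both bounds at the maximizing $p$.

For achievability, transmit $\xi wv$. Here $w=\sqrt p+i\sqrt{1-p}\,\xi'$, the processes $\xi,\xi'$ are independent sign processes with cell length $\ell$, and $v$ is a single independent uniform sign for the whole block. Receiver 1 decodes $\{\xi,w\}$, and receiver 2 decodes $\{\xi,v\}$. For receiver 1,
$$q_1[\{\xi,w\}]=a_1(L),\qquad q_1[\{\xi\}]\le p^2+a_1(\ell),\qquad q_1[\{w\}]=q_1[\emptyset]=a_1(\ell).$$
For receiver 2, $q_2[\{\xi,v\}]=p$, and $q_2$ vanishes on proper subsets. As $\ell\to0$ and $L\to\infty$, Lemma 3.5 allows
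$$r_w\le c_1(1-p^2),\qquad r_\xi+r_w\le c_1,\qquad r_\xi+r_v\le c_2p .$$
Given a point of (6), take $r_w=\min\{r_1,c_1(1-p^2)\}$, $r_\xi=r_1-r_w$ and $r_v=r_2$. ∎

## VI. Flat Doppler Spectra at Any SNR

We use three known facts about a real random vector $\sigma$ observed in standard Gaussian noise $Z$. Let $Y=\sqrt s\,\sigma+Z$ and $\Sigma=\mathrm{Cov}(\sigma\mid Y)$.

- $\frac d{ds}I(\sigma;Y)=\frac12\mathsf E\,\mathrm{tr}\,\Sigma$, by [17].
- $\frac d{ds}\mathsf E\,\mathrm{tr}\,\Sigma=-\mathsf E\,\mathrm{tr}\,\Sigma^2$, by [19].
- $I(\sigma;\Lambda^{1/2}\sigma+Z)$ is concave in the nonnegative diagonal matrix $\Lambda$, by [20, Theorem 1].

We also have $D(P_Y\|P_Z)=\frac s2\mathsf E\|\sigma\|^2-I(\sigma;Y)$. Complex vectors are treated as real vectors, scaled by $\sqrt2$.

**Lemma 6.1:** Let $\sigma$ be a finite mixture of centered Gaussian vectors with covariances $\Gamma\preceq I$. Then $D(P_Y\|P_Z)/\psi(s)$ is nondecreasing in $s>0$.

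*Proof:* Let $b(y)=\mathsf E[\sigma\mid Y=y]$ and $Q(s)=\mathsf E\|b(Y)\|^2$. The derivative of the divergence is $Q/2$, and $Q'=\mathsf E\,\mathrm{tr}\,\Sigma^2$.

The Jacobian of $b$ is $\sqrt s\,\Sigma$. Given $\Gamma$, the pair $(\sigma,Y)$ is jointly Gaussian with cross-covariance $\sqrt s\,\Gamma$. Gaussian integration by parts therefore gives
$$Q=\mathsf E[\sigma^{\mathsf T}b(Y)]=s\,\mathsf E\,\mathrm{tr}\big(\mathsf E[\Gamma\mid Y]\,\Sigma\big).$$
By the law of total covariance,
$$\Sigma\succeq\mathsf E\big[\Gamma(I+s\Gamma)^{-1}\mid Y\big]\succeq\frac{\mathsf E[\Gamma\mid Y]}{1+s}.$$
Hence $Q\le s(1+s)Q'$. Since $\psi'(s)=s/(1+s)$, this says that $Q/\psi'$ is nondecreasing. The divergence is thus a convex function of $\psi(s)$ that vanishes at $0$, which implies the claim. ∎

**Lemma 6.2:** Given $x$, let $\sigma_1,\dots,\sigma_m$ be independent centered proper complex Gaussian vectors. Let $\Delta(\sigma)$ be the divergence of $\sigma+W$ from the white noise $W$. Then
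$$\Delta\Big(\sum_l\sigma_l\Big)\ge\sum_l\Delta(\sigma_l).$$

*Proof:* Each vector $\tilde\sigma_j=\sum_le^{2\pi ijl/m}\sigma_l$, $1\le j\le m$, has the law of $\sum_l\sigma_l$. Let $\Psi(\lambda)$ be the divergence from noise of $(\sqrt{\lambda_j}\,\tilde\sigma_j+W_j)_{j\le m}$, with independent noises $W_j$. By the third fact above, $\Psi$ is convex. It equals $\Delta(\sum_l\sigma_l)$ at each coordinate unit vector.

At the average of these unit vectors, the observation is a unitary transform of $(\sigma_l+W_l)_{l\le m}$ in law. Divergence from a product measure is at least the sum of the marginal divergences, and the lemma follows. ∎

*Proof of Proposition 2.6:* Time division achieves the region, by (2).

For the converse, let $F_{B,s}$ denote the divergence for a flat spectrum of width $B$ and height $s$. When $s=1$, the covariance operator of $xH$ given $x$ is at most $I$ and has trace at most $BT$. Applying Lemma 6.1 to finite-dimensional projections, conditionally on $V$, shows that $F_{B,s}(V)/\psi(s)$ is nondecreasing in $s$.

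Fading of bandwidth $mB$ is a sum of $m$ independent frequency-shifted fadings of bandwidth $B$. A frequency shift does not change the divergence from white noise. Lemma 6.2 therefore gives $F_{mB,s}(V)\ge mF_{B,s}(V)$. Combining the two facts,
$$F_{k+1}(V)/C_{k+1}\le F_k(V)/C_k .$$
With $V_k=(M_k,\dots,M_K)$, Fano's inequality now yields
$$T\sum_k\frac{r_k}{C_k}\le\sum_k\frac{F_k(V_k)-F_k(V_{k+1})}{C_k}+o(T)\le\frac{F_1(V_1)}{C_1}+o(T).$$
For a fixed codeword, the divergence at receiver 1 is $\sum_i\psi(s_1\kappa_i)$, with eigenvalues $\kappa_i\in[0,1]$ of sum at most $B_1T$. Since $\psi$ is convex and $\psi(0)=0$, this is at most $TC_1$. ∎

## Appendix A. Proof of Lemma 3.5

Draw an independent codebook for each factor, IID over $n$ blocks, and transmit the product of the selected codewords. A factor of rate zero has a single codeword.

Fix $k$ and write $D=D_k$. For each nonempty set $S\subset D$ of factors with positive rate, define the one-block information density
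$$\imath_S=\log\frac{p(y\mid x_D)}{p(y\mid x_{D\setminus S})},$$
where densities are taken with respect to noise. By (7) and Lemma 3.1, for small $\rho$ its mean strictly exceeds $(1-\delta)L\rho^2\sum_{i\in S}r_i$. Choose a threshold $t_S$ between these two numbers. The receiver looks for a unique tuple of messages in $D$ such that, for every $S$, the sum of $\imath_S$ over the blocks exceeds $nt_S$.

A stationary Gaussian process with a spectral density is mixing, so the sequence of blocks is ergodic. For the other receivers it is IID. The true tuple therefore passes with probability tending to one.

Consider a tuple that is wrong exactly in the set $S$. Its codewords in $S$ are independent of the output and of the remaining codewords, so $\mathsf E\exp\{\sum\imath_S\}=1$. By Markov's inequality it passes with probability at most $e^{-nt_S}$. The union bound completes the proof. ∎

## Appendix B. Proof of Lemma 3.1

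We work in a finite-dimensional projection, with bounds that do not depend on the dimension. Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Given $x$, the output of a fading receiver is $\mathcal{CN}(0,I+\Gamma_x)$, where
$$\mathrm{tr}\,\Gamma_x\le\delta:=\rho L\,\mathsf E|H_k(0)|^2 .$$
Assume $\delta\le1/2$, and put $\bar\Gamma=\mathsf E\,\Gamma_x$.

Because Gaussian laws maximize entropy,
$$d_k\ge\mathrm{tr}\,\bar\Gamma-\log\det(I+\bar\Gamma)\ge\tfrac12\|\bar\Gamma\|_2^2-\tfrac13\delta^3 .$$

For the upper bound, write the likelihood ratio of the output with respect to noise as $1+U$. Each conditional likelihood ratio is at least $1/\det(I+\Gamma_x)\ge1-\delta$, so $U\ge-\delta$. For $u\ge-1$,
$$(1+u)\log(1+u)\le u+\tfrac12u^2+\tfrac12\max\{-u,0\}^3 .$$
Hence $d_k\le\frac12\mathsf E_NU^2+\frac12\delta^3$.

Let $x'$ be an independent copy of $x$. A Gaussian integral gives
$$\mathsf E_NU^2=\mathsf E\frac1{\det(I-\Gamma_x\Gamma_{x'})}-1\le\frac{\mathsf E\,\mathrm{tr}(\Gamma_x\Gamma_{x'})}{1-\delta^2}=\frac{\|\bar\Gamma\|_2^2}{1-\delta^2}.$$
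The inequality holds because $\Gamma_x\Gamma_{x'}$ has nonnegative eigenvalues with sum at most $\delta^2$. Altogether,
$$\big|d_k-\tfrac12\|\bar\Gamma\|_2^2\big|\le\delta^3 .$$
As the dimension grows, $\frac12\|\bar\Gamma\|_2^2$ tends to $L\rho^2c_kq_k(P)$.

For a static receiver, put $\sigma=\rho\sqrt{c_2}\,x$ and $\bar\sigma=\mathsf E\sigma$. Then $d_2$ equals $\|\bar\sigma\|^2=L\rho^2c_2q_2(P)$ plus the divergence of the output from $\mathcal{CN}(\bar\sigma,I)$. The latter is at most the corresponding $\chi^2$ divergence,
$$\mathsf E\exp\{2\,\mathrm{Re}\langle\sigma-\bar\sigma,\sigma'-\bar\sigma\rangle\}-1 .$$
The exponent has mean zero and is uniformly $O(\rho^2)$, so this term is $O(\rho^4)$. ∎

## Appendix C. Proof of Lemma 3.3

Let $\mathsf R$ and $\mathsf R^\circ$ be the covariance operators of the original and cut fading on $[0,T]$. The kernel of $\mathsf R^\circ$ is the block-diagonal part of that of $\mathsf R$. Therefore
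$$\|\mathsf R^\circ\|_2^2\le\|\mathsf R\|_2^2\le2c_kT,\qquad\|\mathsf R-\mathsf R^\circ\|_2^2\le2c_kT\big(1-a_k(L)\big). \tag{15}$$

Condition on $V$, project to finite dimension, and interpolate linearly from $\mathsf R^\circ$ to $\mathsf R$ with parameter $u\in[0,1]$. Let $\Gamma_x$ be the signal covariance along this path, and let $\dot\Gamma_x$ be its derivative. Since $|x|\le1$,
$$\|\Gamma_x\|_2\le\rho\|\mathsf R\|_2,\qquad\|\dot\Gamma_x\|_2\le\rho\|\mathsf R-\mathsf R^\circ\|_2 .$$

The density $p_x$ of $\mathcal{CN}(0,I+\Gamma_x)$ satisfies
$$\partial_up_x=-\mathrm{div}(p_xw_x),\qquad w_x(y)=\tfrac12\dot\Gamma_x(I+\Gamma_x)^{-1}y,$$
because this linear flow changes the covariance at rate $\dot\Gamma_x$. Put $\Pi_x=\Gamma_x(I+\Gamma_x)^{-1}$. The real gradient of the log-likelihood ratio of the mixture with respect to noise is $2\,\mathsf E[\Pi_x\mid Y=y]\,y$. Integration by parts gives
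$$\frac{dF}{du}=\mathsf E\,\mathrm{Re}\big\langle\mathsf E[\Pi_x\mid Y]\,Y,\ \dot\Gamma_x(I+\Gamma_x)^{-1}Y\big\rangle .$$

By Jensen's inequality, the first vector has mean square at most
$$\mathsf E\,\mathrm{tr}\,\Gamma_x^2(I+\Gamma_x)^{-1}\le\mathsf E\|\Gamma_x\|_2^2 .$$
The second has mean square
$$\mathsf E\,\mathrm{tr}\,\dot\Gamma_x(I+\Gamma_x)^{-1}\dot\Gamma_x\le\mathsf E\|\dot\Gamma_x\|_2^2 .$$
The Cauchy–Schwarz inequality and (15) give
$$|dF/du|\le2c_kT\rho^2\sqrt{1-a_k(L)} .$$
Integrate over $u$, let the dimension grow, and average over $V$. ∎
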